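\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Id}{Id}

\title[Principal series and the Casimir element]{Compact Schur-Weyl duality for principal series via the Casimir element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

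\begin{abstract}
We give a short proof of Calvert's theorem that the functors $\Hom_K(\mu,-\otimes V^{\otimes k})$ send principal series of $Sp_{2n}(\mathbb{R})$ and $O(p,q)$ to principal series of graded Hecke algebras of type $B/C$. The calculation with explicit root vectors is replaced by the fact that the Casimir element is a scalar on a principal series. One argument covers both families of groups, both of Calvert's functors and every inducing character.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be one of the groups $Sp_{2n}(\mathbb{R})$ and $O(p,q)$, where $p\geq q=n\geq 1$, so that $n$ is the real rank. Write $K$ for a maximal compact subgroup, $P=MAN$ for a minimal parabolic subgroup and $V$ for the complexified defining module. A character $\mu$ of $K$ gives a functor
$$F_{\mu,k}(X)=\Hom_K(\mu,X\otimes V^{\otimes k})$$
on Harish-Chandra modules. Building on \cite{AS98,EFM09}, Ciubotaru and Trapa \cite{CT11} proved that one such functor carries spherical principal series to principal series of a graded Hecke algebra. Calvert \cite{C19} regarded $F_{\mu,k}(X)$ as a module for his type $B/C$ VW-algebra $\mathfrak{B}_k^\theta$ and extended the result to non-spherical principal series
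$$X_\delta^\nu=\Ind_{MAN}^G(\delta\otimes e^\nu\otimes 1),$$
where $\delta$ is a character of $M$. Our purpose is to simplify the proof of his theorem.

The group $M$ is the product of $n$ groups $\{1,m_i\}$ of order two and, in the orthogonal case, a factor $O(p-q)$. Call $\mu$ \emph{compatible} with $\delta$ if the two agree on $O(p-q)$; this is no condition for $Sp_{2n}(\mathbb{R})$. Put
$$I(\mu,\delta)=\{i:\mu(m_i)\neq\delta(m_i)\}.$$
Let $\mathbb{H}_k(c)$ be the graded Hecke algebra of the hyperoctahedral group, with principal series $X(\lambda)$ (Definition \ref{hecke}). Set $c_\mu=l$ for the character $\mu=\det^l$ of $U(n)\subset Sp_{2n}(\mathbb{R})$, and $c_\mu=\frac{p-q}{2}$ for $O(p,q)$.

\begin{theorem*}[Theorem \ref{main}]
Let $\mu$ be compatible with $\delta$ and write $I(\mu,\delta)=\{i_1<\dots<i_k\}$. For every $\nu\in\mathfrak{a}^*$, the action of $\mathfrak{B}_k^\theta$ on $F_{\mu,k}(X_\delta^\nu)$ descends to $\mathbb{H}_k(c_\mu)$, and
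$$F_{\mu,k}(X_\delta^\nu)\cong X(\nu_{i_1},\dots,\nu_{i_k}).$$
\end{theorem*}

The two isomorphisms of \cite{C19} are the cases $I=\{1,\dots,k\}$ and $I=\{k+1,\dots,n\}$ (Corollary \ref{calvert}). We do not need $p+q$ to be odd, and the signs in $\delta$ may come in any order. The consequence for irreducible modules of split groups is Corollary \ref{split}.

The main difficulty is to produce a vector that generates the image under the Weyl group and is an eigenvector for the polynomial generators of $\mathbb{H}_k(c_\mu)$. In \cite[Section 8]{C19} this is done by writing out matrices for the restricted root spaces of each family and summing their contributions. Ma \cite{M08} treats $U(p,q)$ in a similar way, and Chan and Wong \cite{CW23} compute with matrix units for $GL_n(\mathbb{C})$. The spherical results of \cite{CT11} rely in part on work of Oda \cite{O07}.

We use the same vector as \cite{C19}, but avoid the calculation. Up to a constant, the $j^{th}$ polynomial generator acts by $\frac12(C_j-C_{j-1})$, where $C_j$ is the Casimir operator of $X\otimes V^{\otimes j}$. If we move our vector by the action of $G$ on $X\otimes V^{\otimes j}$ and take suitable coordinates, we obtain functions on $G$ that lie in a single principal series. This is because $P$ is triangular on $V$. The eigenvalue of $C_j$ can then be read off (Lemma \ref{key}).

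That lemma is the contribution of this paper. The description of the polynomial generators by Casimir operators is well known; see for instance \cite{DRV13}. The nearest precedents we know for using it on principal series concern only the first generator. Ma \cite[Section 5]{M08} finds its eigenvalue from the central character when $k=1$. Huang \cite[Lemma 3.3]{H24} finds its generalised eigenvalues for $GL_n(\mathbb{C})$ along a filtration of $X\otimes V$ by principal series. The remaining steps, namely the Hecke relations and the use of Frobenius reciprocity, follow \cite{CT11,C19}. We prove them in full, so the theorem depends only on textbook Lie theory. The results of \cite{C19} on Hermitian forms are not revisited.

Section \ref{prelim} fixes notation and records the values of the Casimir element that we need. Section \ref{operators} introduces the operators and the relations they satisfy for every $X$. In Section \ref{images} we specialise to principal series and obtain the Hecke algebra action. Section \ref{iso} identifies the resulting module.

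\section{Preliminaries}\label{prelim}

Realise $G$ as the group of real matrices preserving the bilinear form $(v,w)=v^TJw$ on $V$, and let $\mathbf{e}_1,\mathbf{e}_2,\dots$ be the standard basis of $V$. We take
$$\begin{array}{llll}
Sp_{2n}(\mathbb{R}): & J=\begin{bmatrix}0&\Id_n\\-\Id_n&0\end{bmatrix}, & \xi=\sqrt{-1}\,J, & f_i=\mathbf{e}_i+\mathbf{e}_{n+i},\\[3ex]
O(p,q): & J=\begin{bmatrix}\Id_p&0\\0&-\Id_q\end{bmatrix}, & \xi=-J, & f_i=\mathbf{e}_{p-i+1}+\mathbf{e}_{p+i},
\end{array}$$
and $f_{-i}=\xi f_i$, for $1\leq i\leq n$. Then $\xi^2=1$, and conjugation by $\xi$ is a Cartan involution. It decomposes the complexified Lie algebra as $\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{p}$, and its fixed group $K$ is $U(n)$ or $O(p)\times O(q)$. Let $V_\pm$ be the $\pm1$ eigenspaces of $\xi$. The character $\det$ of $U(n)$ is the determinant on $V_+$.

The planes $L_i=\Span\{f_i,f_{-i}\}$ give an orthogonal decomposition
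$$V=L_0\oplus L_1\oplus\dots\oplus L_n,$$
where $L_0$ has dimension $0$ or $p-q$. Let $H_i$ act by $\pm1$ on $f_{\pm i}$ and by $0$ on the other summands. Let $m_i$ act by $-1$ on $L_i$ and by $1$ on the other summands. The $H_i$ form a basis of a maximal abelian subspace $\mathfrak{a}\subset\mathfrak{p}$. Its centraliser $M$ in $K$ is generated by the $m_i$ and, for $O(p,q)$, the group $O(p-q)$ acting on $L_0$. We write $\omega_1,\dots,\omega_n$ for the dual basis of $\mathfrak{a}^*$, and $\lambda_i=\lambda(H_i)$ for $\lambda\in\mathfrak{a}^*$.

Declare a restricted root positive if it is positive on $\sum a_iH_i$ for $a_1>\dots>a_n>0$. This determines $P=MAN$ and the half sum $\rho$ of the positive roots, counted with multiplicity. The Iwasawa decomposition \cite[Chapters VI and VII]{K02} gives $G=PK$ and $P\cap K=M$. Since $MA$ preserves the line through $f_i$ and $\mathfrak{n}$ raises weights,
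\begin{equation}\label{flag}
bf_i\in\eta_i(b)f_i+\Span\{f_1,\dots,f_{i-1}\}\qquad(b\in P,\ 1\leq i\leq n),
\end{equation}
where $\eta_i$ is a character of $P/N$ equal to $e^{\omega_i}$ on $A$.

\begin{definition}
A character $\chi$ of $P/N$ has \emph{exponent} $\lambda\in\mathfrak{a}^*$ if $\chi|_A=e^{\lambda+\rho}$. If $\chi$ has exponent $\nu$ and $\chi|_M=\delta$, the principal series is
$$X_\delta^\nu=\{h\in C^\infty(G):h(bg)=\chi(b)h(g)\text{ for }b\in P,\ g\in G\},$$
with $G$ acting by right translation.
\end{definition}

Passing to the Harish-Chandra module of $K$-finite vectors does not change $F_{\mu,k}(X_\delta^\nu)$, so we use the same symbol for both.

\begin{definition}
Equip $\mathfrak{g}$ with the invariant form $\frac12\tr_V(xx')$, for which the $H_i$ are orthonormal. For a basis $B$ of $\mathfrak{g}$ with dual basis $\{x^*:x\in B\}$, the Casimir element is $C=\sum_{x\in B}xx^*$.
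\end{definition}

The tensor $\sum x\otimes x^*$ is symmetric, $G$-invariant and independent of $B$. Unless stated otherwise we take $B\subset\mathfrak{k}\cup\mathfrak{p}$. The next lemma is classical.

\begin{lemma}\label{casimir}
Let $\chi$ have exponent $\lambda$. Let $h$ be a smooth function from $G$ to a finite dimensional vector space with $h(bg)=\chi(b)h(g)$ for $b\in P$, $g\in G$. With $\mathfrak{g}$ acting by differentiated right translation,
$$(Ch)(1)=\gamma(\lambda)h(1),\qquad\text{where }\gamma(\lambda)=\sum_{i=1}^n(\lambda_i^2-\rho_i^2).$$
\end{lemma}

\begin{proof}
Write $C$ in a basis adapted to the restricted root decomposition. A basis vector $x\in\mathfrak{n}$ of root $\alpha$ and its dual contribute $xx^*+x^*x=2xx^*-[x,x^*]$. By invariance of the form, $[x,x^*]\in\sum_i\alpha_iH_i+\mathfrak{m}$. Hence
$$C\in\sum_i(H_i^2-2\rho_iH_i)+(\mathfrak{m}+\mathfrak{n})U(\mathfrak{g}).$$
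Every $h'\in U(\mathfrak{g})h$ transforms under $P$ as $h$ does, so $(xh')(1)=d\chi(x)h'(1)$ for $x\in\mathfrak{m}+\mathfrak{a}+\mathfrak{n}$. Now $d\chi(H_i)=\lambda_i+\rho_i$, and $d\chi$ vanishes on $\mathfrak{n}$. It also vanishes on $\mathfrak{m}$, as $M$ is generated by involutions. Substituting gives the formula.
\end{proof}

Put $r=n$ for $Sp_{2n}(\mathbb{R})$ and $r=\frac{p+q}{2}-1$ for $O(p,q)$.

\begin{lemma}\label{onV}
The following hold for the module $V$.
\begin{enumerate}
\item If $(v,w)=0$, then $\sum_{x\in B}xv\otimes x^*w=w\otimes v$.
\item The element $C$ acts by $2r+1$.
\item For a character $\mu$ of $K$, the element $\sum_{x\in B\cap\mathfrak{k}}x^*(d\mu(x)-x)$ acts by $c_\mu\xi-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T^\dagger$ be the adjoint of $T\in\End(V)$ for the form on $V$. Then $T-T^\dagger\in\mathfrak{g}$, and $\tr(xT^\dagger)=-\tr(xT)$ for $x\in\mathfrak{g}$. Therefore $\sum_x\tr(xT)x^*=T-T^\dagger$. Take $T=\ell(\cdot)v$ with $\ell\in V^*$. If $(v,w)=0$ then $T^\dagger w=0$, so $\sum_x\ell(xv)x^*w=\ell(w)v$. As $\ell$ is arbitrary, this is (1).

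For the form $\frac12\tr$, the Casimir elements of $\mathfrak{so}_d$ and $\mathfrak{sp}_{2n}$ have the standard values $d-1$ and $2n+1$ on the defining modules. This is (2).

For (3), first let $G=O(p,q)$. Then $d\mu=0$, and $\sum_{x\in B\cap\mathfrak{k}}x^*x$ is $p-1$ on $V_-$ and $q-1$ on $V_+$, so it equals $r-c_\mu\xi$. For $Sp_{2n}(\mathbb{R})$ we have $\mathfrak{k}\cong\mathfrak{gl}(V_+)$, with form $\tr_{V_+}(xx')$ and identity element $\xi$, and $V_-\cong V_+^*$. Thus $\sum_{x\in B\cap\mathfrak{k}}x^*x=n$ on $V$. If $\mu=\det^l$, then $\sum_{x\in B\cap\mathfrak{k}}d\mu(x)x^*=l\xi$.
\end{proof}

\begin{definition}[\cite{L89}]\label{hecke}
Let $W_k=\{\pm1\}^k\rtimes S_k$. It is generated by the transpositions $t_i=(i,i+1)$, $i<k$, and the change $t_k$ of the last sign. The algebra $\mathbb{H}_k(c)$ is generated by $\mathbb{C}[W_k]$ and commuting elements $\epsilon_1,\dots,\epsilon_k$, subject to
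$$t_i\epsilon_i-\epsilon_{i+1}t_i=1\quad(i<k),\qquad t_k\epsilon_k+\epsilon_kt_k=2c,$$
$$t_i\epsilon_j=\epsilon_jt_i\quad(j\neq i,i+1).$$
For $\lambda\in\mathbb{C}^k$ its principal series is
$$X(\lambda)=\mathbb{H}_k(c)\otimes_{\mathbb{C}[\epsilon_1,\dots,\epsilon_k]}\mathbb{C}_\lambda,$$
where $\epsilon_j$ acts on $\mathbb{C}_\lambda$ by $\lambda_j$. For $k=0$, both the algebra and the module are $\mathbb{C}$.
\end{definition}

The relations let us move group elements to the left, so $X(\lambda)$ is spanned by the vectors $w\otimes1$ with $w\in W_k$.

\section{Operators on $F_{\mu,k}(X)$}\label{operators}

In this section $X$ is any Harish-Chandra module or smooth $G$-module. Number the factors of $X\otimes V^{\otimes k}$ from $0$ to $k$, and write $(x)_j$ for $x$ acting on factor $j$. We identify $F_{\mu,k}(X)$ with the subspace of $X\otimes V^{\otimes k}$ on which $K$ acts by the character $\mu$.

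\begin{definition}
For $1\leq j\leq k$ and $0\leq i<j$, set
$$\Omega_{ij}=\sum_{x\in B}(x)_i(x^*)_j,\qquad z_j=\sum_{0\leq i<j}\Omega_{ij},\qquad y_j=z_j+r,\qquad\theta_j=(\xi)_j.$$
For $1\leq i<k$, let $s_i$ exchange factors $i$ and $i+1$. Let $e_i$ act on these two factors by $v\otimes w\mapsto(v,w)\tau$, where $\tau\in V\otimes V$ is a non-zero $G$-invariant tensor. For $0\leq j\leq k$, let $\pi_j$ be the diagonal action on factors $0,\dots,j$, leaving the other factors fixed, and put $C_j=\pi_j(C)$.
\end{definition}

The form on $V$ and the tensor $\sum x\otimes x^*$ are $G$-invariant, and $\xi$ centralises $K$. Hence $\Omega_{ij}$, $\theta_j$, $s_i$, $e_i$ and $C_j$ commute with $K$ and preserve $F_{\mu,k}(X)$. The generators of $\mathfrak{B}_k^\theta$ act by $z_j,\theta_j,s_i,e_i$. We work with these operators directly and need no presentation of that algebra.

\begin{lemma}\label{relations}
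On $F_{\mu,k}(X)$ the operators $y_j$ commute with one another, and
\begin{align}
2y_j&=C_j-C_{j-1}-1,\label{difference}\\
y_{i+1}&=s_iy_is_i+\Omega_{i,i+1},\label{typeA}\\
\theta_ky_k+y_k\theta_k&=2c_\mu.\label{typeB}
\end{align}
Moreover $y_j$ commutes with $s_i$ for $j\neq i,i+1$, and with $\theta_k$ for $j<k$.
\end{lemma}

\begin{proof}
Expand $C_j$ using $\pi_j(x)=\pi_{j-1}(x)+(x)_j$. By Lemma \ref{onV}(2) we get $C_j=C_{j-1}+2z_j+2r+1$, which is \eqref{difference}. For $i\leq j$ the operator $C_i$ commutes with $\pi_j(\mathfrak{g})$, hence with $C_j$. So the $y_j$ commute. Equation \eqref{typeA} and the last assertion are immediate from the definition of $z_j$.

Conjugation by $\xi$ is $1$ on $\mathfrak{k}$ and $-1$ on $\mathfrak{p}$. Therefore
$$z_k+\theta_kz_k\theta_k=2\sum_{x\in B\cap\mathfrak{k}}(x^*)_k\bigl(\pi_k(x)-(x)_k\bigr).$$
On $F_{\mu,k}(X)$ we have $\pi_k(x)=d\mu(x)$ for $x\in\mathfrak{k}$, so the right side is $2c_\mu\theta_k-2r$ by Lemma \ref{onV}(3). Adding $2r$ and multiplying by $\theta_k$ gives \eqref{typeB}.
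\end{proof}

\section{Hecke algebra action on images of principal series}\label{images}

Fix $\nu\in\mathfrak{a}^*$ and compatible characters $\mu$ and $\delta$. Write
$$I=I(\mu,\delta)=\{i_1<\dots<i_k\},\qquad F=F_{\mu,k}(X_\delta^\nu),$$
and let $\chi$ be the character of $P$ defining $X_\delta^\nu$. We view elements of $X_\delta^\nu\otimes V^{\otimes k}$ as smooth functions $\phi:G\to V^{\otimes k}$ with $\phi(bg)=\chi(b)\phi(g)$. In these terms
\begin{equation}\label{partial}
(\pi_j(g)\phi)(g')=\bigl(g^{\otimes j}\otimes\Id^{\otimes(k-j)}\bigr)\phi(g'g).
\end{equation}

\begin{definition}
Let $E\subset V^{\otimes k}$ be the span of the tensors $f_{a_1}\otimes\dots\otimes f_{a_k}$ for which $|a_1|,\dots,|a_k|$ are the elements of $I$ in some order. Put
$$u=f_{i_1}\otimes\dots\otimes f_{i_k}\in E.$$
The $f_{\pm i}$ and a basis of $L_0$ give a basis of $V$, and hence of $V^{\otimes k}$. Let $\pr:V^{\otimes k}\to E$ be the projection that kills the basis tensors not in $E$.
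\end{definition}

\begin{lemma}\label{frobenius}
Evaluation $\phi\mapsto\phi(1)$ is an isomorphism from $F$ to $E$, and each $\phi\in F$ satisfies
\begin{equation}\label{explicit}
\phi(b\kappa)=\chi(b)\mu(\kappa)\,\kappa^{-1}\phi(1)\qquad(b\in P,\ \kappa\in K).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{partial} with $j=k$, membership of $F$ means $\phi(g\kappa)=\mu(\kappa)\kappa^{-1}\phi(g)$. This gives \eqref{explicit}. Since $G=PK$ and $P\cap K=M$, evaluation is injective, and its image consists of the vectors on which $M$ acts by $\mu\delta^{-1}$.

Now $m_i$ acts on a basis tensor by $(-1)^d$, where $d$ is the number of its factors in $L_i$. So a basis tensor occurring in $\phi(1)$ has a factor in $L_i$ for each $i\in I$. It has only $k=|I|$ factors, so it lies in $E$. Conversely $M$ acts on $E$ by $\mu\delta^{-1}$, because $O(p-q)$ acts trivially there and $\mu$ is compatible with $\delta$.
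\end{proof}

\begin{lemma}\label{action}
The $e_i$ vanish on $F$, and $\mathbb{H}_k(c_\mu)$ acts on $F$ by
$$\epsilon_j\mapsto y_j,\qquad t_i\mapsto-s_i\quad(i<k),\qquad t_k\mapsto\theta_k.$$
\end{lemma}

This is what it means for the action of $\mathfrak{B}_k^\theta$ to descend to $\mathbb{H}_k(c_\mu)$.

\begin{proof}
For $1\leq i<k$ the operators $e_i$, $s_i$ and $\Omega_{i,i+1}$ act on the values of functions, so by Lemma \ref{frobenius} they can be computed on $E$. The factors of a basis tensor of $E$ are pairwise orthogonal. Hence $e_i=0$, and $\Omega_{i,i+1}=s_i$ by Lemma \ref{onV}(1). Multiplying \eqref{typeA} on the right by $s_i$ now gives $(-s_i)y_i-y_{i+1}(-s_i)=1$.

The $-s_i$ and $\theta_k$ define an action of $W_k$, namely the natural one twisted by the sign of the underlying permutation. The other relations are in Lemma \ref{relations}.
\end{proof}

\section{The image is a principal series module}\label{iso}

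We keep the notation of Section \ref{images}. From now on $\phi$ denotes the element of $F$ with $\phi(1)=u$.

\begin{lemma}\label{key}
For $0\leq j\leq k$,
$$C_j\phi=\gamma(\nu+\omega_{i_1}+\dots+\omega_{i_j})\,\phi.$$
\end{lemma}

\begin{proof}
Write $u=u'\otimes u''$ with $u'=f_{i_1}\otimes\dots\otimes f_{i_j}$, and put $\eta=\eta_{i_1}\cdots\eta_{i_j}$. Let $b\in P$. By \eqref{flag}, $bu'$ is a combination of tensors $f_{a_1}\otimes\dots\otimes f_{a_j}$ with $1\leq a_t\leq i_t$, in which $u'$ has coefficient $\eta(b)$. Such a tensor can begin a basis tensor of $E$ only if the $a_t$ are distinct elements of $I$. This forces $a_1=i_1$, then $a_2=i_2$, and so on. Therefore
\begin{equation}\label{triangular}
\pr(bu'\otimes w)=\eta(b)\pr(u'\otimes w)\qquad\text{for all }w\in V^{\otimes(k-j)}.
\end{equation}

Define a smooth function $h:G\to E$ by
$$h(g)=\pr\bigl((\pi_j(g)\phi)(1)\bigr).$$
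For $b\in P$ and $\kappa\in K$, equations \eqref{partial}, \eqref{explicit} and \eqref{triangular} give
$$h(b\kappa)=\chi(b)\mu(\kappa)\pr(bu'\otimes\kappa^{-1}u'')=\chi(b)\eta(b)\,h(\kappa).$$
As $G=PK$, it follows that $h(bg)=(\chi\eta)(b)h(g)$ for all $g\in G$. The character $\chi\eta$ has exponent $\lambda=\nu+\omega_{i_1}+\dots+\omega_{i_j}$, and $h(1)=u$. Differentiating the definition of $h$ and applying Lemma \ref{casimir}, we get
$$\pr\bigl((C_j\phi)(1)\bigr)=(Ch)(1)=\gamma(\lambda)u.$$
Finally $C_j\phi\in F$, so its value at $1$ already lies in $E$ and the projection can be dropped. Lemma \ref{frobenius} gives $C_j\phi=\gamma(\lambda)\phi$.
\end{proof}

\begin{theorem}\label{main}
Let $\mu$ be compatible with $\delta$ and write $I(\mu,\delta)=\{i_1<\dots<i_k\}$. For every $\nu\in\mathfrak{a}^*$, the action of $\mathfrak{B}_k^\theta$ on $F_{\mu,k}(X_\delta^\nu)$ descends to $\mathbb{H}_k(c_\mu)$, and
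$$F_{\mu,k}(X_\delta^\nu)\cong X(\nu_{i_1},\dots,\nu_{i_k}).$$
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{action}. By \eqref{difference} and Lemma \ref{key},
$$y_j\phi=\tfrac12\bigl((\nu_{i_j}+1)^2-\nu_{i_j}^2-1\bigr)\phi=\nu_{i_j}\phi.$$
So there is a homomorphism $X(\nu_{i_1},\dots,\nu_{i_k})\to F$ sending $w\otimes1$ to $w\phi$ for $w\in W_k$. Since $\xi$ exchanges $f_i$ and $f_{-i}$, the values $(w\phi)(1)=wu$ run once through the basis tensors of $E$, up to sign. The homomorphism thus takes a spanning family to a basis, and is an isomorphism.
\end{proof}

To recover the statement in \cite{C19}, let $0\leq k\leq n$ and take $\delta$, $\mu$ and $\underline{\mu}$ from a row of Table \ref{characters}. There $\delta$ is described by its restrictions to $O(p-q)$, when present, and then to the groups $\{1,m_i\}$ in order.

\begin{table}[ht]
$$\begin{array}{c|c|c|c|c|c}
G&\delta&\mu&\underline{\mu}&c_\mu&c_{\underline{\mu}}\\ \hline
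Sp_{2n}(\mathbb{R})&\sgn^k\otimes\triv^{n-k}&\triv&\det&0&1\\[.5ex]
O(p,q)&\triv\otimes\triv^k\otimes\sgn^{n-k}&\triv\otimes\det&\triv\otimes\triv&\frac{p-q}{2}&\frac{p-q}{2}\\[.5ex]
O(p,q)&\det\otimes\triv^k\otimes\sgn^{n-k}&\det\otimes\triv&\det\otimes\det&\frac{p-q}{2}&\frac{p-q}{2}
\end{array}$$
\caption{The characters considered by Calvert.}
\label{characters}
\end{table}

\begin{corollary}[Calvert]\label{calvert}
For each row of Table \ref{characters} and every $\nu\in\mathfrak{a}^*$,
$$F_{\mu,k}(X_\delta^\nu)\cong X(\nu_1,\dots,\nu_k),\qquad F_{\underline{\mu},n-k}(X_\delta^\nu)\cong X(\nu_{k+1},\dots,\nu_n),$$
as modules for $\mathbb{H}_k(c_\mu)$ and $\mathbb{H}_{n-k}(c_{\underline{\mu}})$ respectively.
\end{corollary}

\begin{proof}
On $U(n)$ we have $\det(m_i)=-1$. The character $\det^l\otimes\det^{l'}$ of $O(p)\times O(q)$ is $\det^l$ on $O(p-q)$ and $(-1)^{l+l'}$ on each $m_i$. So $\mu$ and $\underline{\mu}$ are compatible with $\delta$, with $I(\mu,\delta)=\{1,\dots,k\}$ and $I(\underline{\mu},\delta)=\{k+1,\dots,n\}$. Apply Theorem \ref{main} to each.
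\end{proof}

\begin{remark}
Some normalisations and misprints matter when comparing with \cite{C19}.
\begin{enumerate}
\item As in \cite{CT11}, induction is normalised and $S_k$ acts with a sign. For $O(p,q)$ our $\xi$ is the negative of Calvert's. This amounts to the isomorphism $\mathbb{H}_k(c)\cong\mathbb{H}_k(-c)$, $t_k\mapsto-t_k$, which preserves each $X(\lambda)$.
\item For $Sp_{2n}(\mathbb{R})$ our $\delta$, $c_\mu$ and $c_{\underline{\mu}}$ are those of the introduction of \cite{C19}. Its Table 6.1 lists the signs of $\delta$ in the opposite order, and its Table 7.1 interchanges the parameter and the shift.
\item For $O(p,q)$ the shift has size $\frac{p+q}{2}-1$, where \cite{C19} prints $\frac{p+q}{2}$. Since $\theta_k$ is not a scalar on $F$, equation \eqref{typeB} shows that no other shift of $z_k$ satisfies the Hecke relation.
\end{enumerate}
\end{remark}

For an arbitrary character $\delta$ and a split group, we choose $\mu$ and $\underline{\mu}$ from the row of Table \ref{characters} that matches $G$ and the restriction of $\delta$ to $O(p-q)$. The sets $I(\mu,\delta)$ and $I(\underline{\mu},\delta)$ are then complementary, because $\mu(m_i)=-\underline{\mu}(m_i)$.

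\begin{corollary}\label{split}
Let $X$ be an irreducible Harish-Chandra module for $Sp_{2n}(\mathbb{R})$ or $O(n+1,n)$. Then $X$ embeds in some $X_\delta^\nu$. For any such embedding, with $I=I(\mu,\delta)$ and $k=|I|$, there are embeddings
$$F_{\mu,k}(X)\hookrightarrow X\bigl((\nu_i)_{i\in I}\bigr),\qquad F_{\underline{\mu},n-k}(X)\hookrightarrow X\bigl((\nu_i)_{i\notin I}\bigr)$$
of modules for $\mathbb{H}_k(c_\mu)$ and $\mathbb{H}_{n-k}(c_{\underline{\mu}})$ respectively.
\end{corollary}

\begin{proof}
By Casselman's subrepresentation theorem \cite{CM82}, $X$ embeds in a module induced from an irreducible representation of $MA$. Here $M$ is abelian, so that representation is a character. The functors preserve inclusions, compatibly with the operators of Section \ref{operators}. Now use Theorem \ref{main}.
\end{proof}

The trivial representation gives an independent check on the signs and constants.

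\begin{example}
Let $X=\mathbb{C}$ and $k=n$, and let $\mu$ be the determinant of $K$ on $V_+$. The line $\Lambda^nV_+$ lies in $F_{\mu,n}(\mathbb{C})$. On it $-s_i=\theta_n=1$, $\Omega_{0j}=0$, and $\Omega_{ij}=-1$ for $1\leq i<j$. So $W_n$ acts trivially and $y_j$ acts by $r+1-j=\rho_j$. In particular $y_n$ acts by $1$ for $Sp_{2n}(\mathbb{R})$ and by $\frac{p-q}{2}$ for $O(p,q)$, as \eqref{typeB} requires. This one dimensional module is a quotient of $X(\rho)$, just as $\mathbb{C}$ is a quotient of $X_{\triv}^\rho$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS98} T.~Arakawa and T.~Suzuki. Duality between $\mathfrak{sl}_n(\mathbb{C})$ and the degenerate affine Hecke algebra. \emph{J. Algebra}, 209:288--304, 1998.

\bibitem{C19} K.~Calvert. Compact Schur-Weyl duality and the type B/C VW-algebra. arXiv:1909.11428 (listed as \emph{Compact Schur-Weyl duality and the affine Type B/C Brauer algebra}).

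\bibitem{CM82} W.~Casselman and D.~Mili\v{c}i\'c. Asymptotic behavior of matrix coefficients of admissible representations. \emph{Duke Math. J.}, 49:869--930, 1982.

\bibitem{CW23} K.~Y. Chan and K.~D. Wong. On the Lefschetz principle for $\mathrm{GL}(n,\mathbb{C})$ and $\mathrm{GL}(m,\mathbb{Q}_p)$. arXiv:2305.15766.

\bibitem{CT11} D.~Ciubotaru and P.~E. Trapa. Functors for unitary representations of classical real groups and affine Hecke algebras. \emph{Adv. Math.}, 227:1585--1611, 2011. arXiv:0906.2378.

\bibitem{DRV13} Z.~Daugherty, A.~Ram and R.~Virk. Affine and degenerate affine BMW algebras: actions on tensor space. \emph{Selecta Math.}, 19:611--653, 2013.

\bibitem{EFM09} P.~Etingof, R.~Freund and X.~Ma. A Lie-theoretic construction of some representations of the degenerate affine and double affine Hecke algebras of type $BC_n$. \emph{Represent. Theory}, 13:33--49, 2009. arXiv:0801.1530.

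\bibitem{H24} C.~Huang. Comparing translation and Jaquet functor over general linear groups. arXiv:2410.10129.

\bibitem{K02} A.~W. Knapp. \emph{Lie groups beyond an introduction}. Second edition, Birkh\"auser, 2002.

\bibitem{L89} G.~Lusztig. Affine Hecke algebras and their graded version. \emph{J. Amer. Math. Soc.}, 2:599--635, 1989.

\bibitem{M08} X.~Ma. On some representations of degenerate affine Hecke algebras of type $BC_n$. arXiv:0810.0791.

\bibitem{O07} H.~Oda. Generalization of Harish-Chandra's basic theorem for Riemannian symmetric spaces of non-compact type. \emph{Adv. Math.}, 208:549--596, 2007.

\end{thebibliography}

\end{document}
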